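\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\SG}{\mathcal{SG}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\Lau}{\mathfrak{L}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\tN}{\widetilde N}
\newcommand{\ii}{\sqrt{-1}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Pic}{Pic}
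\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[The cohomology ring of real moduli spaces]{The cohomology ring of the moduli space of stable vector bundles of odd rank over a real algebraic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the rational cohomology ring of the moduli space of stable real or quaternionic bundles of any odd rank and coprime degree, over any real curve of genus at least two. All of its intersection numbers are given by one iterated residue, a real counterpart of the formula of Witten and Jeffrey--Kirwan. The ring does not depend on the topological type of the real curve, and it carries an action of $\mathrm{Sp}(2g,\Q)$ which does not preserve degrees.
\end{abstract}

\maketitle

\section{Introduction}

The rational cohomology ring of the moduli space of stable bundles of coprime rank and degree on a compact Riemann surface was found in two steps. Atiyah and Bott \cite{AB} showed that it is generated by the K\"unneth components of the Chern classes of a universal bundle. By Poincar\'e duality, it then remains to integrate the monomials in these generators. This was done in rank two by Thaddeus \cite{Th}. Witten \cite{Wi} obtained general formulae from two--dimensional gauge theory, and Jeffrey and Kirwan \cite{JK} proved them, in the form of an iterated residue.

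Over a real curve, the subject was opened by Biswas, Huisman and Hurtubise \cite{BHH} and by Schaffhauser \cite{S1,S2}. In \cite{BHH} the moduli spaces of real and quaternionic bundles are identified with spaces of representations, their first two homotopy groups are studied, and it is proposed that the work of Atiyah--Bott and Jeffrey--Kirwan be carried over to them. Since the normal bundles of the Yang--Mills strata need not be orientable, the suggestion there is to work modulo $2$. The mod $2$ Betti numbers were computed by Liu and Schaffhauser \cite{LS} and by Baird \cite{B1}, and were used by Brugall\'e and Schaffhauser \cite{BS} to prove that the moduli spaces over a maximal curve are maximal. With rational coefficients, Baird \cite{B2,B3} obtained results in rank two. In rank $n>2$ he computed the Betti numbers in degrees less than $g(n-1)-1$, where the unstable strata play no part. We know of no formula in the literature for the rational intersection numbers, or for the ring, in any rank greater than two.

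Our purpose is to determine this ring for every odd rank $n=2m+1$ and every degree $d$ coprime to $n$. The moduli space $\M$ of bundles with fixed determinant has generators in degrees $4k-1$, $4k$ and $4k+1$, for $k=1,\dots,m$, and Theorem \ref{residue} gives the integral of every monomial in them. There is no symplectic class, as $\M$ is Lagrangian in the complex moduli space. Its place is taken by a class $f_1$ of degree four, and the simplest case of the formula reads
$$
\int_\M e^{f_1}=\Res_{y_m=0}\cdots\Res_{y_1=0}\
\frac{1}{\big(\prod_i y_i\prod_{i<j}(y_i-y_j)^2\big)^{g-1}}
\prod_{i=1}^m\frac{e^{\theta_i(y_i-y_{i-1})}}{e^{y_i-y_{i-1}}-1}\, ,
$$
where $y_0=0$ and $\theta_i$ is the fractional part of $-(m+1-i)d/n$. Three consequences follow. The ring is the same for all real structures on the curve, although the mod $2$ Betti numbers are not. It carries an action of $\mathrm{Sp}(2g,\Q)$ which mixes the generators of degrees $4k-1$ and $4k+1$. Finally, the Pontryagin ring of $\M$ vanishes above degree $(n-1)^2(g-1)$.

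Sections 3 and 4 supply the generators. The Euler class argument of \cite{AB} is not available, so we resolve the unstable locus by spaces of destabilising flags. The resolution is modelled on the inversion formula of Laumon and Rapoport \cite{LR}; it uses Laumon's compactification \cite{La}, and a contraction in a building of the kind used by Quillen \cite{Gr}. Non--orientability now helps, since it removes every flag having a step of even rank.

Section 5 computes the integrals. We let the monodromy around a pair of conjugate points vary, and cross the resulting walls by the method of Guillemin and Kalkman \cite{GK}. The idea that wall--crossing and affine Weyl symmetry together determine the answer is taken from the proof of the Verlinde formula by Szenes and Trapeznikova \cite{ST}, and the residues which appear are those of Szenes \cite{Sz}. In the real case only the walls coming from summands $F\oplus\sigma^*\overline F$ contribute, and this is what produces the new denominator above.

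We do not treat even rank. There, flags with steps of even rank do contribute, and both halves of the argument break down.

\section{Real curves, real bundles and their characteristic classes}

\subsection{The moduli spaces}

Let $X$ be a compact connected Riemann surface of genus $g\geq2$, with an anti--holomorphic involution $\sigma$. The components of the fixed set will be called ovals; there may be none. A bundle is \emph{real} or \emph{quaternionic} if it is given an antilinear lift of $\sigma$ with square $1$ or $-1$. By \cite[\S4]{BHH}, a real bundle $E$ is classified topologically by its rank, its degree, and the first Stiefel--Whitney class $w(E)$ of its real part over the ovals. The degree is congruent mod $2$ to the sum of the values of $w(E)$. We call $E$ \emph{orientable} if $w(E)=0$.

Fix $n=2m+1\geq3$, and a real or quaternionic line bundle $\Lambda$ of degree $d$ coprime to $n$. Let $\M$ be the space of stable bundles $E$ of rank $n$ with $\det E\cong\Lambda$ and $\sigma^*\overline E\cong E$. Each such $E$ has a structure of the same kind as $\Lambda$, unique up to isomorphism, and $\M$ is a closed connected manifold of dimension $(n^2-1)(g-1)$ \cite{BHH,S1}.

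Tensoring by $\Lambda$ replaces the determinant by the square $\Lambda^{n+1}$. It changes neither $d$ mod $n$ nor the projective bundles. In all proofs we therefore assume that \emph{$\Lambda$ is real and orientable}, so that $d$ is even.

\subsection{The generators}

Let $\omega\in H^2(X)$ be the fundamental class. As $\sigma^*\omega=-\omega$, the two eigenspaces of $\sigma^*$ on $H^1(X,\Q)$ are Lagrangian. Choose bases $\alpha_1,\dots,\alpha_g$ of the invariant part and $\beta_1,\dots,\beta_g$ of the anti--invariant part, with $\alpha_i\beta_j=\delta_{ij}\omega$.

For a family $\E$ of real bundles of rank $n$, let $s_k/k!$ be the part of degree $2k$ of $\ch(\E)\exp(-c_1(\E)/n)$. It depends only on the projective bundle, and $\sigma^*s_k=(-1)^ks_k$. We can thus write, for $k=1,\dots,m$,
\begin{equation}\label{gens}
s_{2k}=2a_k+2k\sum_{j=1}^g u_{kj}\,\alpha_j,\qquad
s_{2k+1}=(4k+2)\Big(\sum_{j=1}^g v_{kj}\,\beta_j+f_k\,\omega\Big).
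\end{equation}
The classes $a_k,f_k$ on the base have degree $4k$, while $u_{kj}$ and $v_{kj}$ have degrees $4k-1$ and $4k+1$. The universal bundle gives such classes on $\M$.

Fix complex numbers $t_1,\dots,t_m$ with $t_1\neq0$, and a monomial $h$ in the $a_k,u_{kj},v_{kj}$. Our aim is to integrate
$$
\Theta=h\,\exp(t_1f_1+\dots+t_mf_m).
$$
The answer will be written in variables $y_1,\dots,y_m$, with $y_0=0$, using
\begin{equation}\label{notation}
\begin{gathered}
W(y)=\sum_{k=1}^m t_ky^k,\qquad Z_i=W(y_i)-W(y_{i-1}),\\
D=\prod_{i=1}^m y_i\prod_{1\leq i<j\leq m}(y_i-y_j)^2,\qquad
H_k=\sum_{i=1}^m\frac{y_i^{k-1}}{W'(y_i)}\, .
\end{gathered}
\end{equation}
We attach to $h$ a symmetric function $\widehat h(y)$. If, for some $j$, the numbers of factors $u_{\bullet j}$ and $v_{\bullet j}$ in $h$ are different, put $\widehat h=0$. Otherwise we may order the factors so that
$$
h=P(a_1,\dots,a_m)\prod_{j=1}^g\ \prod_{s=1}^{r_j}v_{k_{js},j}\,u_{l_{js},j}\, ,
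$$
and we put
\begin{equation}\label{hhat}
\widehat h=P\Big(\sum_iy_i,\dots,\sum_iy_i^m\Big)\prod_{j=1}^g\det\big(H_{k_{js}+l_{js'}}\big)_{1\leq s,s'\leq r_j}.
\end{equation}

\subsection{Sums of line bundles}

Consider a family $L_0\oplus\bigoplus_{i=1}^m(L_i\oplus\sigma^*\overline L_i)$ with first Chern class $d\omega$, where $L_0$ is real and
$$
c_1(L_i)=z_i+\sum_j(\psi_{ij}\alpha_j+\varphi_{ij}\beta_j)+e_i\omega .
$$
Then $c_1(\sigma^*\overline L_i)$ is obtained by changing the signs of $z_i$ and $\psi_{ij}$. The summand $L_0$ does not contribute to $s_k$ for $k\geq2$. Setting $y_i=z_i^2$ and expanding, we find
\begin{gather*}
a_k=\sum_iy_i^k,\qquad u_{kj}=\sum_iy_i^{k-1}(2z_i\psi_{ij}),\qquad v_{kj}=\sum_iy_i^k\varphi_{ij},\\
\sum_kt_kf_k=\sum_i\Big(e_i-\frac dn\Big)W(y_i)+\sum_{i,j}W'(y_i)\,\varphi_{ij}\,(2z_i\psi_{ij}).
\end{gather*}
The product of all the $\varphi_{ij}\psi_{ij}$ has integral $\pm1$ over $\prod_i\Pic^{e_i}(X)$. The integral of $\Theta$ is therefore a Gaussian integral in odd variables, in which the only non--zero contractions are $\langle v_{kj}u_{lj}\rangle=H_{k+l}$. Treating the $z_i$ as parameters, we obtain
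\begin{equation}\label{abelian}
\int_{\prod\Pic^{e_i}(X)}\Theta=\pm\,\widehat h(y)\prod_{i=1}^m\big(2z_iW'(y_i)\big)^g\,e^{(e_i-d/n)W(y_i)},
\end{equation}
where the sign depends only on the orientation.

\section{Gauge groups and orientations}

From now on cohomology has complex coefficients, unless we say otherwise. Let $\G$ be the gauge group of a real bundle $E$ of rank $k$, and $\SG$ the subgroup of elements of determinant one. The space $B\G$ is a component of the space of equivariant maps $X\to B\mathrm U(k)$. A character $\chi$ of $\pi_0(\G)$ is a local system on it.

\begin{lem}\label{BG}
{\rm(a)} If $\chi$ is non--trivial on $\pi_0(\SG)$, then $H^*(B\G,\chi)=0$.

{\rm(b)} Suppose that $k$ is odd, or that there are no ovals. Then $H^*(B\G,\chi)=0$ for all $\chi\neq1$. The algebra $H^*(B\G)$ is freely generated by those K\"unneth components of positive degree of $\ch_1,\dots,\ch_k$ which are allowed by the rule $\sigma^*\ch_i=(-1)^i\ch_i$.
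\end{lem}

\begin{proof}
As $\mathrm{SU}(k)$ is $2$--connected, $\pi_0(\SG)$ is generated by transformations supported in a small invariant disc meeting an oval, and given along the oval by a loop in $\mathrm{SO}(k)$. In particular it is finite in case (b).

(a) Let $\gamma$ be such a generator with $\chi(\gamma)\neq1$, and take a real base point on the boundary of its disc. Then $B\G$ fibres over $B\mathrm O(k)$, with fibre a space $B_0$ of based maps. Collapsing the boundary of the disc gives an equivariant map $X\to X\vee S^2$, through which based equivariant maps $S^2\to B\mathrm U(k)$ act on $B_0$. The element $\gamma$ defines a loop of such maps. So the identity of $B_0$ has a self--homotopy whose tracks represent $\gamma$, and multiplication by $\chi(\gamma)$ is the identity on $H^*(B_0,\chi)$. This group therefore vanishes, and so does $H^*(B\G,\chi)$.

(b) Let $\Z/2$ act on the topological vector space $K(\Q,2i)$ by $(-1)^i$. After averaging, the $\ch_i$ give an equivariant map $B\mathrm U(k)\to\prod_{i\leq k}K(\Q,2i)$ which is a rational equivalence. For odd $k$, the map of fixed sets $B\mathrm O(k)\to\prod_{i\ \mathrm{even}}K(\Q,2i)$ is also an isomorphism on rational homotopy groups. By induction over the cells of $X$, the induced map from $B\G$ to the space of equivariant maps $X\to\prod K(\Q,2i)$ is an isomorphism on $\pi_j\otimes\Q$ for $j\geq2$.

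The target is a product of Eilenberg--MacLane spaces, and each of its components has the stated cohomology. Hence $\pi_0(\G)$ acts trivially on the cohomology of the universal cover of $B\G$. This group is an extension of the corresponding group for $k=1$, namely $\Z^g\oplus\Z/2$, by a finite group. So $H^*(\pi_0(\G),\chi)$ vanishes for $\chi\neq1$, and for $\chi=1$ it is the exterior algebra on the components of $\ch_1$. The spectral sequence of the universal cover completes the proof.
\end{proof}

For a real holomorphic bundle $V$, let $\chi_V$ be the orientation character on $B\G$ of the real index $R\Gamma(X,E\otimes V)^\sigma$. Such characters were computed by Cr\'etois \cite{Cr}; we derive the little that we need.

\begin{prop}\label{orient}
{\rm(a)} If $V$ is orientable of even rank, then $R\Gamma(X,E\otimes V)^\sigma$ is orientable over any family of real coherent sheaves $E$.

{\rm(b)} Suppose that $k+\rk V$ is odd, and let $\kappa$ be a character of $\pi_0(\G)$ of odd order which factors through the determinant. Then $H^*(B\G,\chi_V\kappa)=0$, unless $k$ is odd, $V$ is orientable and $\kappa=1$.
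\end{prop}

\begin{proof}
(a) By the topological classification, $V$ can be deformed to a bundle $V'\oplus\sigma^*\overline{V'}$. The index then becomes the complex index $R\Gamma(X,E\otimes V')$.

(b) Let $\gamma$ be an oval or, if there are none, the preimage of a one--sided simple curve in $X/\sigma$. Take a collar $\gamma\times[-1,1]$ on which $\sigma$ reverses the second coordinate $s$. The function $\rho=-\exp(\pi\ii s)$, extended by $1$, is a real gauge transformation. Split $E$ and $V$ over the collar into real line bundles, and let $\rho_L\in\G$ act by $\rho$ on one summand $L$ of $E$ and trivially on the others.

To compute $\chi_V(\rho_L)$, pinch the two conjugate boundary circles of the collar. By the gluing formula for determinant lines, the sign is the product, over the line summands $L'$ of $L\otimes V$, of the signs with which $\rho$ acts on the index of $L'$ over the resulting sphere. On the sphere, $\rho$ is equivariantly homotopic to the constant $-1$, which acts with sign $(-1)^{1+\deg L'}$. Thus
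$$
\chi_V(\rho_L)=(-1)^{(1+w(L))\rk V+w(V)},
$$
where $w$ is evaluated on $\gamma$, and is zero if $\gamma$ is not an oval.

If $k$ is odd and $V$ is not orientable, this shows that $\chi_V\neq1$. The same holds if $k$ is even and there are no ovals. In these cases, and also when $k$ is odd and $\kappa\neq1$, we have $\chi_V\kappa\neq1$ and Lemma \ref{BG}(b) applies. If $k$ is even and $\gamma$ is an oval, $E$ has both an orientable summand $L_1$ and a non--orientable summand $L_2$ over the collar. Then $\rho_{L_1}\rho_{L_2}^{-1}$ lies in $\SG$ and has sign $(-1)^{\rk V}=-1$, so Lemma \ref{BG}(a) applies.
\end{proof}

\section{Destabilising flags, and generators for the cohomology}

\subsection{Spaces of flags}

Let $\B(k,\delta,w)$ be the stack of real holomorphic bundles of the given topological type, with its classical topology. It has the homotopy type of $B\G$. It is an increasing union of quotients of manifolds (real points of open subsets of Quot schemes) by groups $\mathrm{GL}(N,\R)$, and sheaves on it are equivariant sheaves on these manifolds. Put $\B=\B(n,d,0)$. Let $\B^s$ be the stable locus and $\B^u$ its complement.

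For $\pi:Y\to\B$, write $\HH^*(Y)=H^*(Y,\pi^!\C)$; this is Borel--Moore homology, graded by codimension in $\B$. Thus $\HH^*(\B^u)=H^*(\B,\B^s)$. We also allow coefficients in a local system $\kappa$ of rank one and odd order, pulled back by the determinant from the real Picard variety.

For a subsheaf $F\subset E$, put $\delta(F)=\deg F-\frac dn\rk F$. For a composition $\bn=(n_1,\dots,n_\ell)$ of $n$, with $\ell\geq2$, consider real flags
$$
0=F_0\subset F_1\subset\dots\subset F_\ell=E,\qquad \delta(F_i)>0\ \text{ for }0<i<\ell,
$$
whose quotients $E_i=F_i/F_{i-1}$ have ranks $n_i$. Flags of \emph{subsheaves} with given degrees $\bd=(\deg E_i)$ form the real locus of Laumon's stack \cite{La}, which is smooth, and proper over $\B$. Locally on $\B$ only finitely many $\bd$ occur.

Let $Y_\bn$ be the space of flags of \emph{subbundles}, of all degrees. We give it the quotient topology for the saturation map from the union of the Laumon spaces. Having the same saturation is a closed condition, so $Y_\bn\to\B$ is proper and separated. The degrees of the $F_i$ are upper semicontinuous on $Y_\bn$, and the locus $Y_{\bn,\bd}$ where they are fixed is the usual stack of real filtered bundles.

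The $Y_\bn$ are the spaces of simplices of a family of partially ordered sets. Let $|Y|\to\B^u$ be its geometric realisation; this is again a proper map.

\begin{lem}\label{building}
The fibres of $|Y|\to\B^u$ are acyclic.
\end{lem}

\begin{proof}
Let $E$ be unstable, and let $H$ be the part of its Harder--Narasimhan filtration with slopes greater than $d/n$. It is real, and it maximises $\delta$. If $\delta(F)>0$, the saturation $F\vee H$ of $F+H$ satisfies
$$
\delta(F\vee H)\geq\delta(F)+\delta(H)-\delta(F\cap H)\geq\delta(F)>0 .
$$
Let $K_j$ be the closed subcomplex of the fibre spanned by those $F$ which contain $H$ or have rank at most $j$. Then $K_{n-1}$ is the whole fibre, and $K_0$ is a cone with apex $H$.

Each open simplex of $K_j\setminus K_{j-1}$ has exactly one vertex $F$ of rank $j$ not containing $H$. The fibre over $F$ of the resulting continuous map on $K_j\setminus K_{j-1}$ is the open cone on the link of $F$ in $K_j$. This link is a compact cone with apex $F\vee H$. So these fibres, and hence $K_j\setminus K_{j-1}$, have no cohomology with compact supports. It follows that $H^*(K_j)=H^*(K_{j-1})$.
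\end{proof}

\subsection{The cohomology of the spaces of flags}

Fix a point $o\in X$ with $\sigma(o)\neq o$. For any family of real bundles the odd Chern classes of the fibre $E_o$ vanish rationally, since $o$ can be joined to $\sigma(o)$. Let $R=\C[c_2,c_4,\dots,c_{2m}]$, acting on $\HH^*(Y_\bn)$ through the Chern classes of $E_o$.

\begin{prop}\label{free}
We have $\HH^*(Y_\bn,\kappa)=0$ unless $\kappa$ is trivial and all the $n_i$ are odd. In that case $\HH^*(Y_\bn)$ is a free $R$--module.
\end{prop}

\begin{proof}
{\it 1. The strata.} A component of $Y_{\bn,\bd}$ has the homotopy type of a product $\prod_i\B(n_i,d_i,w_i)$. Its tangent complex relative to $\B$ is filtered by the $R\Hom(E_i,E_j)^\sigma$, $i<j$. It therefore contributes its cohomology, twisted by the orientation of this complex, and shifted by
$$
\sum_{i<\ell}(n_i+n_{i+1})\,\delta(F_i)+(g-1)\sum_{i<j}n_in_j .
$$
In particular, only finitely many strata matter in any given degree.

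By Serre duality, the twist on the $i$-th factor is $\chi_V$, where
$$
V=\bigoplus_{j<i}E_j^*\ \oplus\ \bigoplus_{j>i}E_j^*\otimes K_X .
$$
Here $\rk V=n-n_i$ and $w(V)=w_i$. By Proposition \ref{orient}, the contribution is zero unless $\kappa$ is trivial, all $n_i$ are odd and all $w_i$ vanish. This proves the first assertion.

In the remaining case there is one contributing component for each $\bd$ with even entries, and it contributes $A=\bigotimes_iH^*(\B(n_i,d_i,0))$. We identify these algebras for different $\bd$ by means of the generators of Lemma \ref{BG}(b).

{\it 2. Every class extends.} Let $\Lau_\bd$ be the part of the real Laumon space on which all the $\det E_i$ are orientable. It is connected, as our component is dense in it. It is oriented relative to $\B$, by Proposition \ref{orient}(a) applied to each coherent sheaf $E_i$ in turn. The generators of $A$ are defined on all of $\Lau_\bd$. Pushing forward, each $\alpha\in A$ gives a class $[\alpha]_\bd\in\HH^*(Y_\bn)$, supported on the closure of the stratum and equal to $\alpha$ on the stratum. So all the connecting maps of the stratification vanish, and $\HH^*(Y_\bn)=\bigoplus_\bd[A]_\bd$.

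{\it 3. Pairing the steps.} The number $\ell$ is odd. Let $Y'\subset Y_\bn$ be a locus on which the degrees of $F_2,F_4,\dots,F_{\ell-1}$ are fixed and even. By part 2, $\HH^*(Y_\bn)$ has a filtration by $R$--submodules, finite in each degree, whose quotients are the $\HH^*(Y')$. It suffices to show that these are free.

On $Y'$ we have families of vector bundles $E_\ell$ and $G_s=F_{2s}/F_{2s-2}$, the latter of even rank. Let $R'$ be the polynomial ring on their even Chern classes at $o$. It has $m$ variables, and is finite and free over $R$. Let $\epsilon_s$ be the top Chern class of $G_{s,o}$. We claim that, in $\HH^*(Y')$,
\begin{equation}\label{shift}
\epsilon_s\,[\alpha]_\bd=\pm[\alpha]_{\bd'},
\end{equation}
where $\bd'$ is obtained by increasing $\deg F_{2s-1}$ by two.

Granting this, the $\epsilon_s$ form a regular sequence on $\HH^*(Y')$, and the quotient is the copy of $A$ with the smallest degrees. On that stratum $c(G_s)=c(E_{2s-1})c(E_{2s})$. Now $A$ is free over the polynomial ring on the even Chern classes of all the $E_{i,o}$, which is finite and free over the quotient of $R'$ by the $\epsilon_s$. So $\HH^*(Y')$ is free over $R'$, and hence over $R$.

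{\it 4. Proof of \eqref{shift}.} Let $\Lau'_\bd\subset\Lau_\bd$ be the open set lying over $Y'$. There, $E'=E_{2s-1}$ is a locally free subsheaf of $G_s$, of odd rank $k$. Let $\mathbb P\to\Lau'_\bd$ be the bundle of complex lines $l\subset E'_o$, and put $x=c_1(l^*)$. Since $c_k(E'_o)=0$, the relation in the cohomology of $\mathbb P$ is
$$
xQ=0,\qquad Q=x^{k-1}+c_2(E'_o)x^{k-3}+\dots+c_{k-1}(E'_o).
$$
The class $Q$ has integral $1$ on the fibres.

The map $l\to G_{s,o}$ vanishes exactly when $E'\to G_s$ extends to the elementary modification $E''\supset E'$ along $l$ at $o$ and along its conjugate at $\sigma(o)$. Its zero scheme $\mathbb P'$ is thus the bundle of hyperplanes in $E''_o$ over $\Lau'_{\bd'}$. This is smooth, of the expected real codimension $2\rk G_s$. So $\mathbb P'$ is dual to the top Chern class of $l^*\otimes G_{s,o}$, whose product with $Q$ is $\epsilon_sQ$. Hence $\epsilon_s[\alpha]_\bd$ is the push--forward of $Q\alpha$ from $\mathbb P'$.

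On $\mathbb P'$ we have $\ch E''-\ch E'=(e^x+e^{-x})\omega$, and $\ch E_{2s}$ changes by the opposite amount. So the generators of $A$ for $\bd$ and for $\bd'$ differ by multiples of $x$, which are killed by $Q$. Finally, $Q$ also has integral $1$ on the fibres of $\mathbb P'\to\Lau'_{\bd'}$. This gives \eqref{shift}.
\end{proof}

\subsection{Generators}

\begin{prop}\label{generate}
The classes $a_k,f_k,u_{kj},v_{kj}$ generate $H^*(\M,\Q)$.
\end{prop}

\begin{proof}
Let $i$ and $j$ be the inclusions of $\B^u$ and $\B^s$. Put $\mathcal U=i_*i^!\C$, so that there is a triangle $\mathcal U\to\C\to j_*\C$. By Lemma \ref{building} and Verdier duality, $\mathcal U=\pi_*\pi^!\C$ for $\pi:|Y|\to\B$. The skeleta of $|Y|$ filter $\mathcal U$, with one step for each $\ell=2,\dots,n$. The cohomology of this step is, up to a shift, the sum of the $\HH^*(Y_\bn)$ over compositions of length $\ell$. By Proposition \ref{free} it vanishes for even $\ell$, and is free over $R$ for the $m$ odd values of $\ell$.

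We now use the argument known as the ghost lemma (see \cite{Ch}). Choose $N$ such that all the $c_{2k}^N$ vanish in $H^*(\B^s)$. Let $\mathcal K_k$ be the tensor product of the fibres of the maps $c_{2k'}^N:\C\to\C[4k'N]$, for $k'=1,\dots,k$. There are natural maps
$$
\mathcal K_m\to\dots\to\mathcal K_1\to\mathcal K_0=\C .
$$
If $H^*(\B,\mathcal F)$ is free over $R$, then $H^*(\mathcal F\otimes\mathcal K_{k-1})$ is a shift of its quotient by $c_2^N,\dots,c_{2k-2}^N$. Multiplication by $c_{2k}^N$ is injective on this quotient, so the map
$$
H^*(\mathcal F\otimes\mathcal K_k)\to H^*(\mathcal F\otimes\mathcal K_{k-1})
$$
is zero. Each of the $m$ maps thus moves a class of $\mathcal U\otimes\mathcal K_k$ down past one of the $m$ non--zero steps of the filtration. Hence $H^*(\mathcal U\otimes\mathcal K_m)\to H^*(\mathcal U)$ is zero.

On $\B^s$ the map $\mathcal K_m\to\C$ has a section. So every class in $H^*(\B^s)$ lifts to $H^*(j_*\C\otimes\mathcal K_m)$, and its boundary in $H^*(\mathcal U)$ vanishes. Thus $H^*(\B)\to H^*(\B^s)$ is onto. For non--trivial $\kappa$, Lemma \ref{BG} and Proposition \ref{free} give $H^*(\B^s,\kappa)=0$.

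The stack $\B^s$ has the cohomology of its coarse space $\widehat\M$. Let $J$ be the identity component of the real Jacobian. The tensor product $\M\times J\to\widehat\M$ is a covering with group $(\Z/n)^g$, pulled back by the determinant from the $n$-th power map of $J$. Hence
\begin{equation}\label{product}
H^*(\M\times J)=\bigoplus_\kappa H^*(\widehat\M,\kappa)=H^*(\widehat\M).
\end{equation}
So $H^*(\M)$ is generated by the components of $\ch_1,\dots,\ch_n$. As $\ch_1=d\omega$ on $\M\times X$, these are polynomials in the classes \eqref{gens}.
\end{proof}

\section{Flat bundles, tori and walls}

\subsection{Representations}

Let $G=\mathrm{SU}(n)$ and $K=\mathrm{SO}(n)$. Let $T\subset G$ be the diagonal torus, with weights $x_1,\dots,x_n$, and write $\mathfrak g=\ft\oplus\fm$ and $\Delta=\prod_{i<j}(x_i-x_j)$. Remove from $X$ a small disc around $o$ together with its conjugate. Let $N$ be the space of flat real $\mathrm{SU}(n)$--bundles on the complement, framed at a point of the boundary of the first disc, and let $\Phi:N\to G$ be the monodromy around this boundary.

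If $X/\sigma$ has $\widehat g$ handles, $c$ cross--caps and $r$ boundary circles, so that $2\widehat g+c+r=g+1$, then (compare \cite[\S5]{BHH})
$$
N=(G\times G)^{\widehat g}\times G^c\times(G\times_KK)^r,\qquad
\Phi=\prod[A_i,B_i]\prod C_i\overline{C_i}\prod D_iR_iD_i^{-1}.
$$
Here $K$ acts on itself by conjugation. An element $\gamma\in G$ acts by conjugation on $A_i$ and $B_i$, by $C_i\mapsto\gamma C_i\overline\gamma^{-1}$, and by $[D_i,R_i]\mapsto[\gamma D_i,R_i]$. The tangent bundle of $N$ is equivariantly isomorphic to $N\times\mathfrak g^{g+1}$. For the factors $G$ one uses right translations, and for the last factors one uses $\mathfrak g=\mathrm{Ad}_{D_i}\mathfrak k\oplus\mathrm{Ad}_{D_i}\mathfrak k^\perp$. In particular $N$ is orientable.

Let $\fa=\{\xi\in\R^n:\sum\xi_i=d/2\}$, let $B$ be a small ball in $\fm$, and put
$$
\tN=\{(\rho,\xi,b)\in N\times\fa\times B:\ \Phi(\rho)=\exp(b)\exp(2\pi\ii\xi)\}.
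$$
This is a covering of an open subset of $N$, and $(\xi,b):\tN\to\fa\times B$ is proper. The normaliser of $T$ acts on it. Let $\tau$ be the pull--back of a $T$--equivariant Thom form of $\fm$ with compact support in $B$.

The path $\exp(sb)\exp(2\pi\ii s\xi)$, $0\leq s\leq1$, trivialises the flat bundle on the boundary circle. It thereby extends it over the disc and, by symmetry, over the conjugate disc. We orient the circle so that each disc contributes $\sum\xi_i$ to the degree. This gives an equivariant family of real bundles of degree $d$ on $X$, and so an equivariant class $\Theta$ on $\tN$, invariant under the Weyl group. In the Cartan model it is holomorphic in $x\in\ft_\C$.

Translating $\xi$ by $\lambda\in\Z^n$, with $\sum\lambda_i=0$, changes the gluing by the loop $\exp(2\pi\ii s\lambda)$. This adds $\sum\lambda_i(e^{x_i}+e^{-x_i})\omega$ to the Chern character. So it adds $\sum\lambda_ix_i^{2k}$ to $f_k$ and fixes the other generators. It thus multiplies $\Theta$ by
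$$
q^\lambda=\exp\Big(\sum_i\lambda_iW(x_i^2)\Big).
$$

Let $\xi_0=(d/2n,\dots,d/2n)$ and $\zeta=\exp(2\pi\ii\xi_0)$. The real Narasimhan--Seshadri theorem (\cite[\S6]{BHH}, \cite{S2}) identifies $\M$ with $\Phi^{-1}(\zeta)/G$, and our family with the universal one. The action of $G$ is free, since the only real scalar of determinant one is $1$. Also $\zeta$ is a regular value, since the cokernel of $d\Phi$ is dual to a space of flat traceless endomorphisms. In particular $\M$ is orientable, as was shown in \cite{B3}.

\subsection{Stabilisers}

Let $I_1,J_1,\dots,I_p,J_p$ be disjoint non--empty subsets of $\{1,\dots,n\}$ with $|I_s|=|J_s|$. Their complement $I_0$ has odd cardinality. Consider the subtorus $S\subset T$ whose Lie algebra $\fs$ is given by $x_i=z_s$ on $I_s$, $x_i=-z_s$ on $J_s$, and $x_i=0$ on $I_0$. We call such tori \emph{admissible}; the trivial torus is included.

The identity component $S$ of the stabiliser in $T$ of any point of $N$ is admissible. Indeed, the real structure exchanges the eigenbundles of $S$ with opposite weights. The torus acting by independent scalars on these pairs of eigenbundles is admissible, contains $S$, and stabilises the point.

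At a point of $\tN^S$, the eigenbundle of weight $z_s$ has degree $\sum_{i\in I_s\cup J_s}\xi_i$. So $\xi$ maps $\tN^S$ into the union of the affine subspaces
$$
A=\Big\{\xi\in\fa:\ \sum_{i\in I_s\cup J_s}\xi_i=e_s,\ \ s=1,\dots,p\Big\},\qquad e_s\in\Z .
$$
We call these the \emph{flats} of $S$. They have codimension $p$, because $I_0$ is not empty. The \emph{walls} of $A$ are the flats contained in $A$ of admissible tori $S'\supset S$ of rank $p+1$. They cut $A$ into \emph{chambers}.

Let $\fs^\circ$ be the complement in $\fs_\C$ of the hyperplanes $z_s=0$ and $z_s=\pm z_{s'}$. These hyperplanes correspond to the admissible subtori of $S$ of corank one. For $S\subset S'$ of corank one, taking small circles around $\fs_\C$ in $\fs'_\C$ gives the tube map
$$
\mathsf t_{S,S'}:H_p(\fs^\circ)\to H_{p+1}(\fs'^\circ).
$$
If $S\subset S''$ has corank two, then
\begin{equation}\label{tubes}
\sum_{S\subsetneq S'\subsetneq S''}\mathsf t_{S',S''}\circ\mathsf t_{S,S'}=0 .
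\end{equation}
Indeed the sum, applied to a cycle, bounds the normal $3$--sphere bundle over the cycle with neighbourhoods of the hyperplanes removed.

The maximal admissible tori $S_\pi$ have rank $m$. They are indexed by the $n!/(2^mm!)$ ways $\pi$ of choosing $m$ disjoint pairs $\{i_s,j_s\}$. On $\fs_\pi$ we put $y_s=z_s^2$ and $q_s=e^{W(y_s)}$, and we fix an orientation of the common direction of the flats of $S_\pi$.

\subsection{Localised integrals}

Fix orientations of $N$, $\ft$ and $\fm$. Let $S$ be admissible of rank $p$, and $A$ an oriented flat of $S$. Let $\xi$ lie in a chamber of $A$ and be a regular value of the map to $A$ from the part of $\tN^S$ above it. Then $T/S$ acts locally freely on the fibre $F$ over $\xi$, and $\tau$ has compact support on $F$.

Let $\mathcal O_S$ be the ring of holomorphic germs at $0\in\ft_\C$, with those linear forms $x_i$, $x_i\pm x_j$ inverted which do not vanish identically on $\fs$. Choose a subtorus $T'$ with $\ft=\fs\oplus\ft'$, and let $dz$ be the volume form on $\fs$ given by a basis of the characters of $T/T'$. For $P\in\mathcal O_S$, and $\gamma\in H_p(\fs^\circ)$ represented by a cycle close to $0$, put
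$$
I(S,\gamma,\xi)[P]=\frac1{(2\pi\ii)^p}\int_\gamma\Big(\int_{F/T'}\frac{P\,\Theta\,\tau}{e(\nu_S)}\Big)\,dz .
$$
Here $\nu_S$ is the normal bundle of $\tN^S$. In the inner, orbifold, integral the variables in $\ft'$ are replaced by the curvature of $F\to F/T'$. An orientation of $\nu_S$ orients $\tN^S$ and then, using $A$, the fibre $F$; the form $dz$ orients $\ft'$. These two choices cancel out. So does the choice of $T'$: changing it rescales $dz$ and the orbifold integral by inverse factors, and translates $z$ by a nilpotent class, which adds an exact form.

The point $\xi_0$ lies on no wall, since $kd/n\notin\Z$ for $1\leq k\leq m$. For $B$ small it is a regular value. The Thom isomorphism and integration over the fibres $G/T$ then give
\begin{equation}\label{centre}
I(1,\mathrm{pt},\xi_0)[\Delta]=\pm\int_{\Phi^{-1}(\zeta)/T}\Delta\,\Theta=\pm\,n!\int_\M\Theta .
\end{equation}
Here and below, signs do not depend on $h$ or on the $t_k$.

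\begin{prop}\label{axioms}
The integrals $I$ have the following properties.
\begin{enumerate}
\item They depend only on the chamber of $\xi$. Let $\xi_-,\xi_+$ lie in adjacent chambers, and let $\xi'$ be a generic point of their common face. Orient the wall $A'$ through $\xi'$ as the boundary of the first chamber. Then
$$
I(S,\gamma,\xi_-)-I(S,\gamma,\xi_+)=\varepsilon_p\sum_{S'}I(S',\mathsf t_{S,S'}\gamma,\xi').
$$
The sum is over the admissible $S'\supset S$ having $A'$ as a flat, and the sign $\varepsilon_p$ depends only on $p$.
\item $I(S,\gamma,\xi+\lambda)[P]=I(S,\gamma,\xi)[q^\lambda P]$.
\item For a permutation $w$, we have $I(wS,w\gamma,w\xi)[wP]=I(S,\gamma,\xi)[P]$, where $wA$ has the orientation transported from $A$.
\item On the flat of $S_\pi$ with degrees $e_1,\dots,e_m$,
$$
I(S_\pi,\gamma,\xi)[P]=\frac1{(2\pi\ii)^m}\int_\gamma q_1^{e_1}\cdots q_m^{e_m}\,P\,\Omega_\pi ,
$$
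where $\pm\Delta\,\Omega_\pi$ is the pull--back by $y_s=z_s^2$ of
$$
\Psi=\frac{\widehat h(y)\prod_sW'(y_s)^g}{D^{g-1}}\ \exp\Big(-\frac dn\sum_sW(y_s)\Big)\,dy_1\cdots dy_m .
$$
\end{enumerate}
\end{prop}

\begin{proof}
(1) We use Kalkman's formula \cite{Ka,GK}. Suppose that a circle acts on an oriented orbifold, locally freely on its boundary, and let $\alpha$ be a closed equivariant form with compact support. Then the integral of $\alpha$ over the quotient of the boundary is, up to a universal sign, the residue at $0$ of $\int\alpha/e(\nu)$ over the fixed set, $\nu$ being the normal bundle.

Join $\xi_-$ to $\xi_+$ by a generic path in $A$ through $\xi'$. Its preimage $\mathcal W$ in $\tN^S$ is a cobordism between the two fibres. The connected stabilisers on $\mathcal W$ are $S$ and the tori $S'$ of the statement. The fixed set of $S'$ is the fibre of $\tN^{S'}$ over $\xi'$, with normal bundle $\nu_{S'}/\nu_S$. Write $T=S\times S^1\times T''$, with $\ft''$ complementary to each $\fs'$. Apply the formula to the circle acting on $\mathcal W/T''$ and to $\alpha=P\Theta\tau/e(\nu_S)$, with $z\in\fs^\circ$ as a parameter. Taking the residue and then integrating over $\gamma$ is integration over the tube, and the orientation conventions involve only $p$. A path inside one chamber gives the first assertion in the same way.

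(2) This is the translation rule for $\Theta$.

(3) A representative of $w$ in $G$ preserves $\Theta$ and the orientation of $N$. It changes the orientations of $\ft$ and of $\fm$ by the same sign.

(4) A point of $\tN^{S_\pi}$ is a sum $L_0\oplus\bigoplus(L_s\oplus\sigma^*\overline L_s)$, in which $L_0$ is determined by the other summands. The torus $T/S_\pi$ acts freely, by changing the framings, and the quotient of $F$ is $\prod\Pic^{e_s}(X)$. The form $\tau$ restricts to $\pm\Delta$. From the description of the tangent bundle of $N$, we have $e(\nu_{S_\pi})=\pm\Delta^{g+1}$. On $\fs_\pi$,
$$
\Delta=\pm\prod_s2z_s^3\prod_{s<s'}(y_s-y_{s'})^2=\pm D\prod_s2z_s .
$$
The formula now follows from \eqref{abelian} and $dy_s=2z_s\,dz_s$. By (2), the sign does not depend on the degrees.
\end{proof}

\begin{prop}\label{unique}
There is only one family of linear functionals on the rings $\mathcal O_S$ with the properties {\rm(1)--(4)}.
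\end{prop}

\begin{proof}
Let $\delta$ be the difference of two such families. We show that it vanishes by descending induction on the rank of $S$, the maximal case being (4). By (1) and the inductive hypothesis, $\delta$ is constant on each flat $A$ of $S$. If $S$ is not maximal, one of two cases occurs.

{\it Case 1: some $I_s$ with $s\geq1$ contains two indices, say $1$ and $2$.} Translation by $\lambda=(1,-1,0,\dots,0)$ preserves $A$, so by (2) $\delta$ vanishes on multiples of $1-q^\lambda$. As $t_1\neq0$, this function is a unit times $x_1^2-x_2^2$, and $x_1+x_2$ is a unit of $\mathcal O_S$. Thus $\delta$ vanishes on multiples of $x_1-x_2$. The transposition $w=(12)$ fixes $\fs$ pointwise and reverses the orientation of $A$. By (3), $2\delta[P]=\delta[P-wP]=0$.

{\it Case 2: $I_0$ contains three indices, say $1,2,3$.} As before, $\delta$ vanishes on multiples of $x_1^2-x_2^2$, and $\delta[P]$ depends only on the alternating sum $\mathrm{Alt}(P)$ over permutations of $1,2,3$. Write $\mathrm{Alt}(P)=\mathrm{Alt}(x_1^2x_2)P'$, with $P'\in\mathcal O_S$ symmetric in these variables. Since $\mathrm{Alt}(x_2^3)=0$,
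$$
\delta[P]=\delta[x_2(x_1^2-x_2^2)P']=0 .\qedhere
$$
\end{proof}

\subsection{Solving the wall--crossing equations}

Fix $\pi$, and project $\fa$ to $\R^m$ by $\eta_s=\xi_{i_s}+\xi_{j_s}$. The flats of the admissible tori $S\subset S_\pi$ are preimages of affine subspaces of $\R^m$, which we denote by the same letters. They are subcomplexes for the decomposition of $\R^m$ by the hyperplanes $\sum_{s\in U}\eta_s\in\Z$, where $U$ runs over the non--empty subsets of $\{1,\dots,m\}$.

Let $\mathcal Q$ be the ring of Laurent polynomials in $q_1,\dots,q_m$ with all $1-q_s$ and $q_s-q_{s'}$ inverted. Its elements are holomorphic on $\fs_\pi^\circ$ near $0$. For $\lambda\in\Z^m$ write $q^\lambda=\prod q_s^{\lambda_s}$; since $W(0)=0$, this agrees on $\fs_\pi$ with our earlier notation. Let $\mathcal T_S$ be the complex span of the iterated tube maps $H_p(\fs^\circ)\to H_m(\fs_\pi^\circ)$.

\begin{lem}\label{chains}
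There is a unique family of locally finite cellular chains $c_{S,A}$, of top dimension on the flats $A\subset\R^m$ and with coefficients in $\mathcal T_S\otimes\mathcal Q$, such that:
\begin{itemize}
\item $c_{S_\pi,e}=q^e\,\mathrm{id}\cdot[e]$ for $e\in\Z^m$;
\item $c_{S,A+\lambda}$ is $q^\lambda$ times the translate of $c_{S,A}$, for $\lambda\in\Z^m$;
\item with the sum taken over $S\subset S'\subset S_\pi$ of rank $p+1$ and their flats $A'\subset A$,
\begin{equation}\label{boundary}
\partial c_{S,A}=\varepsilon_p\sum_{S',A'}c_{S',A'}\circ\mathsf t_{S,S'} .
\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
We use descending induction on $p$. By \eqref{tubes}, the right side of \eqref{boundary} is a cycle. The chains on $A$ which obey the second rule, for those $\lambda$ preserving $A$, form the cellular complex of a compact torus with coefficients in a local system. As $p<m$, some such $\lambda$ is a coordinate vector or a difference of two of them. Then $1-q^\lambda$ is invertible, so the complex is acyclic. Hence \eqref{boundary} has exactly one solution in it. The second rule for general $\lambda$ follows from this uniqueness.
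\end{proof}

For generic $\xi$ in an oriented flat of $S$ in $\fa$, let $c^\pi_S(\xi)$ be the coefficient of the cell containing the image of $\xi$. The cell is oriented so that the flat is its product with the direction of the flats of $S_\pi$. We claim that
\begin{equation}\label{solution}
I(S,\gamma,\xi)[P]=\sum_{\pi:\,S_\pi\supset S}\ \frac1{(2\pi\ii)^m}\int_{c_S^\pi(\xi)\gamma}P\,\Omega_\pi ,
\end{equation}
where the coefficients in $\mathcal Q$ multiply the integrand. Indeed, the three rules of Lemma \ref{chains} give the properties (4), (2) and (1) for the right side. Permutations carry the chains to one another, by their uniqueness. They also carry the forms $\Omega_\pi$ to one another, with transported orientations, by the proof of (3). So the right side satisfies (3), and Proposition \ref{unique} proves the claim.

It remains to compute the chain for the trivial torus. Let $V=\{y\in\C^m:D\neq0\}$, and let $\overline c(\eta)\in H_m(V)\otimes\mathcal Q$ be the image under $y_s=z_s^2$ of its coefficient at $\eta\in\R^m$. Put
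$$
\Gamma=\{|y_1|\ll\dots\ll|y_m|\},\qquad
\vartheta=\frac1{(2\pi\ii)^m}\bigwedge_{i=1}^m d\log(y_i-y_{i-1}),
$$
where $\Gamma$ denotes a product of circles with such radii. The space $H_m(V)$ has dimension $m!$ \cite{Ar}. On $\Gamma$ the form $d\log(y_i-y_j)$ is cohomologous to $d\log y_{\max(i,j)}$. It follows that the images of $\Gamma$ and of $\vartheta$ under the permutations of $y_1,\dots,y_m$ are dual bases.

\begin{lem}\label{coefficient}
The coefficient of $\Gamma$ in $\overline c(\eta)$ is
$$
\phi(\eta)=\pm2^m\prod_{i=1}^m\frac{\exp\big(\lceil\eta_i+\dots+\eta_m\rceil Z_i\big)}{e^{Z_i}-1}\, .
$$
\end{lem}

\begin{proof}
The coefficient is the pairing of $\overline c(\eta)$ with $\vartheta$. By \eqref{boundary}, the jump of the chain across a hyperplane $\sum_{s\in U}\eta_s\in\Z$ is a combination of iterated tubes around lines $\fs_\C$, on which $y_s=z^2$ for $s\in U$ and $y_s=0$ otherwise. On a narrow conical neighbourhood of such a line, minus the origin, $d\log(y_i-y_{i-1})$ is cohomologous to $d\log z^2$ whenever exactly one of $i-1,i$ lies in $U$. If this happens for two values of $i$, the integral of $\vartheta$ over the tubes is zero. So $\phi$ jumps only when $U=\{i,\dots,m\}$ for some $i$.

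These hyperplanes cut $\R^m$ into parallelepipeds, which $\Z^m$ permutes simply transitively. Since $q^\lambda=\exp\sum_i(\lambda_i+\dots+\lambda_m)Z_i$, we obtain
$$
\phi(\eta)=\phi_0\prod_i\exp\big(\lceil\eta_i+\dots+\eta_m\rceil Z_i\big)
$$
for some $\phi_0\in\mathcal Q$. The alternating sum of $\phi$ over the $2^m$ parallelepipeds at the origin is $\phi_0\prod(e^{Z_i}-1)$.

Compute this sum at the points where $\eta_i+\dots+\eta_m=\pm\epsilon_i$, with $0<\epsilon_m\ll\dots\ll\epsilon_1\ll1$. Changing the signs in the order $m,m-1,\dots,1$, we cross first $\eta_m=0$, then $\eta_{m-1}=0$ inside this flat, and so on. Each of these flats belongs to exactly one admissible subtorus of $S_\pi$, a coordinate subtorus. So $m$ applications of \eqref{boundary} give, up to sign, the integral of $\vartheta$ over the image of the torus $|z_1|\ll\dots\ll|z_m|$. This image is $2^m\Gamma$.
\end{proof}

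\section{The cohomology ring}

\subsection{Intersection numbers}

We return to an arbitrary real or quaternionic $\Lambda$ of degree $d$ coprime to $n=2m+1$. Recall the notation \eqref{gens}, \eqref{notation} and \eqref{hhat}, and let $\theta_i$ be the fractional part of $-(m+1-i)d/n$.

\begin{thm}\label{residue}
There is an orientation of $\M$ such that, for every monomial $h$ in the $a_k,u_{kj},v_{kj}$ and all $t_1,\dots,t_m$ with $t_1\neq0$,
$$
\int_\M h\,\exp\Big(\sum_{k=1}^mt_kf_k\Big)=
\Res_{y_m=0}\cdots\Res_{y_1=0}\
\frac{\widehat h(y)}{D^{\,g-1}}\ \prod_{i=1}^m\frac{W'(y_i)^g\,e^{\theta_iZ_i}}{e^{Z_i}-1}\, .
$$
\end{thm}

\begin{proof}
Both sides are unchanged by the reduction made in Section 2. Combine \eqref{centre} with \eqref{solution} for the trivial torus. Permutations fix $\xi_0$, and change $\Delta$ and the orientation of $\fa$ by the same sign. So all $\pi$ contribute equally, and
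$$
n!\int_\M\Theta=\pm\frac{n!}{2^mm!}\cdot\frac1{(2\pi\ii)^m}\int_{\overline c(\eta_0)}\Psi,\qquad
\eta_0=\Big(\frac dn,\dots,\frac dn\Big).
$$
Permutations of $y_1,\dots,y_m$ act by their sign on $\Psi$. They also act by their sign on $\overline c(\eta_0)$, since they fix $\eta_0$ and change the orientation of its cell by this sign. Hence the last integral is $m!\int_\Gamma\phi(\eta_0)\Psi$. Now use Lemma \ref{coefficient} and the identity $\sum_sW(y_s)=\sum_i(m+1-i)Z_i$.
\end{proof}

The left side is a polynomial in the $t_k$. So the right side defines a linear form $\mathcal I_{g,n,d}$ on the free graded commutative algebra
$$
\mathbb A=\Q[a_k,f_k]\otimes\textstyle\bigwedge(u_{kj},v_{kj}),\qquad 1\leq k\leq m,\quad 1\leq j\leq g .
$$
Proposition \ref{generate}, Poincar\'e duality and \eqref{product} now give the ring.

\begin{thm}\label{ring}
Let $X$ be a real curve of genus $g\geq2$, let $n\geq3$ be odd, and let $d$ be coprime to $n$. The moduli space $\M$ of stable real or quaternionic bundles of rank $n$, with fixed determinant of degree $d$, has
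$$
H^*(\M,\Q)=\mathbb A\big/\{\alpha:\ \mathcal I_{g,n,d}(\alpha\beta)=0\ \text{ for all }\beta\in\mathbb A\}.
$$
This graded ring depends only on $g$, $n$ and $d$ mod $n$. In particular it does not depend on the topological type of the real curve, nor on whether the bundles are real or quaternionic. If the determinant is not fixed, the ring of each component is the tensor product of this one with an exterior algebra on $g$ classes of degree one.
\end{thm}

\subsection{Symmetry and vanishing}

A diffeomorphism of $X$ commuting with $\sigma$ preserves the splitting of $H^1(X)$, so the visible symmetry of the ring is only a general linear group. The formula shows that there is more.

\begin{cor}
The group $\mathrm{Sp}(2g,\Q)$ acts on $H^*(\M,\Q)$ by ring automorphisms, preserving the integral. It fixes the $a_k$ and $f_k$, and for each $k$ it acts on the $2g$ classes $u_{kj},v_{kj}$ through the standard representation. In particular the derivations $u_{kj}\mapsto v_{kj}$ and $v_{kj}\mapsto u_{kj}$ of $\mathbb A$, of degrees $2$ and $-2$, descend to $H^*(\M,\Q)$.
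\end{cor}

\begin{proof}
The map $h\mapsto\widehat h$ is the Gaussian expectation with covariance $\langle v_{kj}u_{lj'}\rangle=H_{k+l}\delta_{jj'}$. As $H_{k+l}$ is symmetric in $k$ and $l$, this covariance is the tensor product of a symmetric form with the standard symplectic form on $\Q^{2g}$. So $\mathcal I_{g,n,d}$ is invariant, and with it the ideal of Theorem \ref{ring}.
\end{proof}

There is also a real form of the Newstead--Ramanan conjecture on Pontryagin classes; for the complex moduli spaces in arbitrary rank see Earl and Kirwan \cite{EK}.

\begin{cor}
The subring generated by $a_1,\dots,a_m$ contains the rational Pontryagin classes of $\M$. It vanishes in degrees greater than $(n-1)^2(g-1)$, and it is non--zero in that degree.
\end{cor}

\begin{proof}
The Chern character of the traceless endomorphism bundle $\mathrm{End}_0\E$ has only terms $\ch_{2k}$. These are invariant under $\sigma$, and so have no component along $\omega$. By Riemann--Roch, $\ch(T\M\otimes\C)=(g-1)\ch(\mathrm{End}_0\E_o)$, whose terms are polynomials in the $a_k$.

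The polynomial $D$ has degree $m^2$. If $h$ is divisible by a monomial in the $a_k$ of cohomological degree greater than $4m^2(g-1)$, every homogeneous term of the integrand in Theorem \ref{residue} has degree greater than $-m$ in $y$, and the residue vanishes. For the polynomial in the $a_k$ which corresponds to $D^{g-1}$, the residue is $t_1^{m(g-1)}$.
\end{proof}

\subsection{Rank three}

For $n=3$, write $a=a_1$ and $f=f_1$, and let $B_k$ be the Bernoulli polynomials. Theorem \ref{residue} gives
$$
\int_\M a^{2g-2-k}f^k=\frac{k!}{(k-g+1)!}\,B_{k-g+1}(\theta_1)\qquad(g-1\leq k\leq2g-2),
$$
and the integral is zero for $k<g-1$. Inserting a factor $v_{1j}u_{1j}$ lowers $g$ by one in the residue. For $d\equiv2$ mod $3$ we have $\theta_1=1/3$, and the first values are as follows.

\medskip
\begin{center}
\begin{tabular}{|c||c|c|c|c|}\hline
&$k=g-1$&$k=g$&$k=g+1$&$k=g+2$\\ \hline\hline
$g=2$&$1$&$-1/3$&&\\ \hline
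$g=3$&$2$&$-1$&$-2/3$&\\ \hline
$g=4$&$6$&$-4$&$-10/3$&$40/9$\\ \hline
\end{tabular}
\end{center}
\medskip

In particular, over any real curve of genus two, the moduli space of rank three has the rational cohomology ring of the connected sum $(S^3\times S^5)\#(S^3\times S^5)\#(S^4\times S^4)$.

\end{document}
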